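\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PCW}{\ensuremath{\mathbf{PCW}}}
\newcommand{\CKT}{\textsc{Ckt-Condorcet}}
\newcommand{\ASHG}{\textsc{Ashg-Strong-Popularity}}
\newcommand{\FHG}{\textsc{Fhg-Strong-Popularity}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3}}\end{center}}

\title{A Short Proof of the Complexity of Strong Popularity\\ in Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
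\maketitle

\begin{abstract}
A partition of the agents of a hedonic game is strongly popular if it wins a majority vote against each of the other partitions. Gilboa (2026) proved that deciding whether such a partition exists is \PCW-complete in additively separable hedonic games, and also in fractional hedonic games with non-negative valuations. His proofs use two separate gadget constructions.

We give a short, self-contained proof of both theorems from one construction. It has three kinds of agents and no gadgets for particular gates, and its correctness rests on comparing two integers. The fractional game is obtained from the additively separable one by adding a constant to the valuations of each agent.
\end{abstract}

\section{Introduction}
In a hedonic game, a set of agents is divided into coalitions, and each agent judges the outcome by the coalition she ends up in. Two standard models derive these judgments from values that the agents assign to one another. In an \emph{additively separable} hedonic game (ASHG), an agent adds up the values of her partners \cite{BJ02}. In a \emph{fractional} hedonic game (FHG), she divides this sum by the size of her coalition \cite{ABB19}.

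One way to choose a partition is to let the agents vote. A partition is \emph{strongly popular} if it defeats every other partition in a head-to-head vote \cite{Gar75}, that is, if it is a Condorcet winner among the partitions. A game has at most one such partition and may have none. Brandt and Bullinger \cite{BB22} showed that deciding existence is $\mathbf{coNP}$-hard in both models. Gilboa \cite{Gil26} determined the exact complexity in terms of the class \PCW{} (Polynomial Condorcet Winner) of \cite{GGKN25}.

\begin{theorem}[\cite{Gil26}]\label{thm:ashg}
\ASHG{} is \PCW-complete.
\end{theorem}

\begin{theorem}[\cite{Gil26}]\label{thm:fhg}
\FHG{} is \PCW-complete, and it remains so when all valuations are non-negative.
\end{theorem}

The original proofs build one game for each theorem, with gadgets for input bits and for Copy-, Not- and And-gates, and analyze the two games through more than thirty lemmas. Our contribution is a simpler proof of both theorems. A single counting argument (Lemma~\ref{lem:count}) replaces the analysis of all the gadgets, and a single identity (Equation~\eqref{eq:shift}) replaces the second construction. We use no earlier result as a black box.

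\subsection{Non-Negative Valuations}
Theorem~\ref{thm:ashg} needs negative valuations, as shown in \cite{Gil26} by the following argument. In a non-negative ASHG, the coalition of all agents gives everyone her maximum utility, so the partition with one coalition is the only candidate. Another partition ties with it exactly when no positive valuation runs between two of its coalitions. A strongly popular partition therefore exists if and only if the undirected graph of positive valuations is connected.

In an FHG, negative valuations turn out to be easy to remove. If an agent adds $c$ to all her valuations, then her fractional utility exceeds $c$ exactly when her original additive utility exceeds $c$. Our reduction is designed so that almost every agent only has to compare her utility with one fixed threshold.

Section~\ref{sec:related} discusses earlier work and the ideas we take from it. Section~\ref{sec:prelims} gives the definitions and proves membership in \PCW. After an outline in Section~\ref{sec:sketch}, we prove hardness for ASHGs in Section~\ref{sec:ashg} and for FHGs in Section~\ref{sec:fhg}.

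\section{Related Literature}\label{sec:related}
Hedonic games go back to Dr\`eze and Greenberg \cite{DG80}, and popularity to G\"ardenfors \cite{Gar75}, who studied it for matchings. Brandt and Bullinger \cite{BB22} studied the existence and verification of popular partitions in ASHGs and FHGs. For weak popularity, where ties are allowed, Bullinger and Gilboa \cite{BG25} proved that existence is $\mathbf{\Sigma_2^P}$-complete in both models. Gilboa, Goldberg, Koutsoupias and Nisan \cite{GGKN25} introduced \PCW{} in their study of problems that have at most one witness, and showed that $\mathbf{P^{NP}}\subseteq\PCW\subseteq\mathbf{S_2^P}$.

The closest work is \cite{Gil26}, and we keep its overall plan. Each input string corresponds to a \emph{natural partition} with one \emph{main coalition}. Each circuit corresponds to a voter who reads its output through powers of two, and blocks of replicated agents outvote the voters whenever a partition is not natural. The membership argument also comes from that paper. So do two ideas for FHGs: fixing the utility of every non-voter across the natural partitions, and fixing the size of the main coalition.

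We encode a computation as a conflict-free set of local assignments. This is the classical device behind Karp's reduction from satisfiability to clique \cite{Kar72} and the graph of Feige, Goldwasser, Lov\'asz, Safra and Szegedy \cite{FGLSS96}. What we add is the way a majority vote enforces this encoding, and the derivation of the fractional game from the additive one.

\section{Preliminaries}\label{sec:prelims}
A game $\langle N,\vv\rangle$ consists of a finite non-empty set $N$ of agents and a rational value $\vv_a(b)$, written in binary, for each ordered pair of distinct agents. For a partition $\pi$ of $N$, let $\pi(a)$ be the coalition that contains $a$. The utility of $a$ is
\[
u_a(\pi)=\sum_{b\in\pi(a)\setminus\{a\}}\vv_a(b)\quad\text{in an ASHG},\qquad
u_a(\pi)=\frac{1}{|\pi(a)|}\sum_{b\in\pi(a)\setminus\{a\}}\vv_a(b)\quad\text{in an FHG}.
\]
The \emph{popularity margin} of $\pi$ over $\pi'$ is $\phi(\pi,\pi')=\sum_{a\in N}\sgn\big(u_a(\pi)-u_a(\pi')\big)$. We say that $\pi$ \emph{beats} $\pi'$ if $\phi(\pi,\pi')>0$, and that $\pi$ is \emph{strongly popular} if it beats every other partition.

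\problem{\ASHG{} (resp.\ \FHG)}{An ASHG (resp.\ FHG) $\langle N,\vv\rangle$.}{Is some partition of $N$ strongly popular?}

In the next problem, circuits have gates of fan-in at most two, and their outputs are read as non-negative binary integers. A string $x$ \emph{beats} a string $y$ if $\sum_{j=1}^m\sgn\big(\CC_j(x)-\CC_j(y)\big)>0$.

\problem{\CKT}{Boolean circuits $\CC_1,\dots,\CC_m$ with $n$ inputs and $n$ outputs each, where $m,n\ge1$.}{Is there a \emph{Condorcet string}, that is, an $x\in\{0,1\}^n$ that beats every other string in $\{0,1\}^n$?}

\begin{definition}[\cite{GGKN25}]
\PCW{} is the class of languages that have a polynomial-time many-one reduction to \CKT.
\end{definition}

Two candidates, whether partitions or strings, cannot beat each other. This gives the following fact, which we use for both membership and hardness.

\begin{observation}\label{obs:top}
Let $B$ be a non-empty set of candidates, each of which beats every candidate outside $B$. Then a candidate beats all other candidates if and only if it lies in $B$ and beats all other members of $B$.
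\end{observation}

\begin{prop}\label{prop:member}
\ASHG{} and \FHG{} are in \PCW.
\end{prop}
\begin{proof}
Multiply all utilities by $|N|!$ and by the product of the denominators of the valuations, and then add a large enough constant. This preserves preferences and makes all utilities positive integers below $2^n$, for some polynomially bounded $n\ge|N|^2$. Encode a partition by the $0/1$ matrix of the relation ``in the same coalition'', padded with zeros to length $n$. For each agent, build a circuit that outputs her utility on the encoding of a partition and $0$ on any other string. Every encoding beats every other kind of string unanimously, and encodings compare exactly as their partitions do. By Observation~\ref{obs:top}, the Condorcet strings are the encodings of strongly popular partitions.
\end{proof}

\section{Proof Sketch}\label{sec:sketch}
View the given circuits as one circuit with $g$ nodes. A computation amounts to choosing $g$ truth-table rows that do not conflict. We represent each row by a team of $m+1$ agents, and a row is chosen when its team joins the main coalition.

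A row team earns $g-1$ for joining the main coalition. Wherever it is, it pays $1$ for each other row in its coalition, and $1$ more for each conflict. It thus breaks even if it stays alone, or if it is one of $g$ conflict-free rows in the main coalition. The main coalition also hosts \emph{counters}, who want it to contain as many rows as possible, and who have as many votes as $g$ row teams.

Now compare a partition that chooses $k$ rows with one that describes a computation. If $k<g$, the counters lose, and they outnumber the $k$ teams that might gain. If $k>g$, the $k$ teams lose, and they outnumber the counters. If $k=g$, no team or counter gains, and any defect makes a whole team lose. In each case the margin is at least $m+1$, which the $m$ voters cannot overturn. Between two computations, only the voters have a preference.

\section{Strong Popularity in ASHGs}\label{sec:ashg}

\subsection{Setup of the Reduction}
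Let $\CC_1,\dots,\CC_m$ be an instance of \CKT. Merge the circuits into one by identifying their inputs, and let $g$ be its number of \emph{nodes}, counting both the $n$ inputs and the gates.

A \emph{row} of an input node is an assignment of a bit to that node. A \emph{row} of a gate is an assignment of bits to the gate and to the nodes that feed it, in agreement with the truth table of the gate. Let $R$ be the set of all rows of all nodes. Every node has between one and four rows, and an input node has two, so $g<|R|\le4g$. Two rows \emph{conflict} if they assign different bits to some node. For $x\in\{0,1\}^n$, let $R_x$ be the set of rows that agree with the computation on input $x$.

\begin{lemma}\label{lem:rows}
The map $x\mapsto R_x$ is a bijection from $\{0,1\}^n$ to the conflict-free sets of $g$ rows.
\end{lemma}
\begin{proof}
The set $R_x$ is conflict-free, contains one row of each node, and determines $x$. Conversely, two distinct rows of one node conflict, so a conflict-free set of $g$ rows contains one row of each node. These rows fit together into an assignment to all nodes that respects every gate. Such an assignment is the computation on the string that it gives to the inputs.
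\end{proof}

Number the output bits of each circuit $0,\dots,n-1$, starting from the least significant. Let $w_j(r)$ be the sum of $2^i$ over all $i$ such that $r$ is a row of the node carrying output bit $i$ of $\CC_j$ and $r$ assigns $1$ to that node. Then $w_j(r)\ge0$, and
\begin{equation}\label{eq:output}
\sum_{r\in R_x}w_j(r)=\CC_j(x).
\end{equation}

Set $t=m+1$ and $M=|R|$. The agents are divided into disjoint \emph{teams}.
\begin{itemize}
\item For each $r\in R$ there is a team $T_r$ of $t$ \emph{row agents}. One of them is its \emph{leader}. We identify this leader with $r$, so that $R$ becomes a set of agents.
\item The \emph{main team} consists of $gt$ \emph{counters} and $m$ \emph{voters} $p_1,\dots,p_m$. One counter, denoted $h$, is its leader.
\end{itemize}
The valuations are as follows, and all unlisted values are $0$.
\begin{itemize}
\item Every non-voter assigns $M$ to each other member of her team.
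\item Every counter assigns $1$ to each $r\in R$.
\item Every member of $T_r$ assigns $g-1$ to $h$. To each $r'\in R\setminus\{r\}$ she assigns $-2$ if $r'$ conflicts with $r$, and $-1$ otherwise.
\item Voter $p_j$ assigns $w_j(r)$ to each $r\in R$.
\end{itemize}
This ASHG $\langle N,\vv\rangle$ can be built in polynomial time. From now on, $u$ denotes its utilities.

\begin{definition}
For $x\in\{0,1\}^n$, the \emph{natural partition} $\pi_x$ has one \emph{main coalition}, the union of the main team and the teams $T_r$ with $r\in R_x$. Each remaining team is a coalition by itself.
\end{definition}

By Lemma~\ref{lem:rows}, distinct strings have distinct natural partitions.

\subsection{Correctness of the Reduction}
Define the \emph{baseline} $c_a$ of a non-voter $a$ to be $Mm$ if she is a row agent, and $M(gt+m-1)+g$ if she is a counter. In words, it is the total value of her teammates, plus $g$ for a counter. Her \emph{surplus} in a partition $\pi$ is $s_a(\pi)=u_a(\pi)-c_a$. We say that she \emph{gains} in $\pi$ if $s_a(\pi)>0$, and that she \emph{loses} if $s_a(\pi)<0$. A team is \emph{intact} if it lies within one coalition.

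\begin{lemma}\label{lem:surplus}
Let $\pi$ be a partition, let $k=|\pi(h)\cap R|$, and for $r\in R$ let $f_r$ be the number of rows in $\pi(r)\cap R$ that conflict with $r$. A non-voter $a$ whose team is not intact loses. If her team is intact, then
\begin{equation}\label{eq:surplus}
s_a(\pi)=
\begin{cases}
k-g & \text{if $a$ is a counter},\\
g-k-f_r & \text{if $a\in T_r$ and $r\in\pi(h)$},\\
1-|\pi(r)\cap R|-f_r & \text{if $a\in T_r$ and $r\notin\pi(h)$}.
\end{cases}
\end{equation}
In particular, every non-voter has surplus $0$ in every natural partition.
\end{lemma}
\begin{proof}
If the team is not intact, then $a$ misses a teammate worth $M$. From outside her team she collects at most $M$ if she is a counter, and at most $g-1$ if she is a row agent. Her surplus is thus at most $-g$ or at most $g-1-M$, respectively, and both are negative.

If the team is intact, then $a$ collects the value of all her teammates. In addition, a counter collects $k$. A member of $T_r$ collects $-(|\pi(r)\cap R|-1)-f_r$ from the other row leaders, and $g-1$ more if $r\in\pi(h)$. This gives \eqref{eq:surplus}.

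In a natural partition, all teams are intact, $k=g$, every $f_r$ is $0$, and $\pi(r)\cap R=\{r\}$ for every $r\notin\pi(h)$. All three expressions then vanish.
\end{proof}

Note that the third expression in \eqref{eq:surplus} is never positive. The next lemma is the core of the proof.

\begin{lemma}\label{lem:count}
If $\pi$ is not natural, then the non-voters who lose in $\pi$ outnumber those who gain by at least $t$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:surplus} throughout. The only non-voters who can gain are the $gt$ counters and the $kt$ members of the teams $T_r$ with $r\in\pi(h)$.

\emph{Case 1: $k<g$.} All $gt$ counters lose, so at most $kt$ non-voters gain. The difference is at least $(g-k)t\ge t$.

\emph{Case 2: $k>g$.} All $kt$ members of the teams $T_r$ with $r\in\pi(h)$ lose, so at most $gt$ non-voters gain. The difference is at least $(k-g)t\ge t$.

\emph{Case 3: $k=g$.} No non-voter gains. If one of them loses, then so do all the non-voters in her team, of whom there are at least $t$, and we are done. Suppose that none loses. Then all teams are intact. By the second line of \eqref{eq:surplus}, the $g$ rows in $\pi(h)$ are conflict-free, so they form a set $R_x$ by Lemma~\ref{lem:rows}. By the third line, each $r\notin R_x$ is the only leader in her coalition, which therefore equals $T_r$. Hence $\pi=\pi_x$, contrary to our assumption.
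\end{proof}

We state the last step for arbitrary utilities, so that it also covers FHGs.

\begin{lemma}\label{lem:transfer}
Consider a game on $N$ whose utilities $\hat u$ satisfy the following for all strings $x,y$ and all partitions $\pi$:
\begin{enumerate}
\item[(a)] $\sgn\big(\hat u_a(\pi)-\hat u_a(\pi_x)\big)=\sgn s_a(\pi)$ for every non-voter $a$;
\item[(b)] $\sgn\big(\hat u_{p_j}(\pi_x)-\hat u_{p_j}(\pi_y)\big)=\sgn\big(\CC_j(x)-\CC_j(y)\big)$ for every $j$.
\end{enumerate}
Then its strongly popular partitions are exactly the partitions $\pi_x$ for which $x$ is a Condorcet string.
\end{lemma}
\begin{proof}
Let $\phi$ be the popularity margin of this game. If $\pi$ is not natural, then by (a) and Lemma~\ref{lem:count} the non-voters contribute at least $t$ to $\phi(\pi_x,\pi)$. The voters contribute at least $-m$, so $\phi(\pi_x,\pi)\ge1$. Thus every natural partition beats every non-natural one.

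By (a) and Lemma~\ref{lem:surplus}, the non-voters are indifferent between natural partitions. Hence (b) gives
\[
\phi(\pi_x,\pi_y)=\sum_{j=1}^m\sgn\big(\CC_j(x)-\CC_j(y)\big),
\]
so $\pi_x$ beats $\pi_y$ if and only if $x$ beats $y$. Now apply Observation~\ref{obs:top}, with $B$ the set of natural partitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ashg}]
Take $\hat u=u$. Condition (a) holds because $u_a(\pi_x)=c_a$ by Lemma~\ref{lem:surplus}. Condition (b) holds because $u_{p_j}(\pi_x)=\CC_j(x)$ by \eqref{eq:output}. Lemma~\ref{lem:transfer} gives \PCW-hardness, and Proposition~\ref{prop:member} gives membership.
\end{proof}

\section{Strong Popularity in Non-Negative FHGs}\label{sec:fhg}

\subsection{Setup of the Reduction}
We keep the agents of Section~\ref{sec:ashg}, and each non-voter adds her baseline to all her valuations. That is, for $b\ne a$ we set
\[
\vv'_a(b)=
\begin{cases}
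\vv_a(b)+c_a & \text{if $a$ is a non-voter},\\
\vv_a(b) & \text{if $a$ is a voter}.
\end{cases}
\]
These values are non-negative: a non-voter has $\vv_a(b)\ge-2$ and $c_a\ge M\ge2$, and a voter has no negative values. Let $u'$ denote the utilities of the FHG $\langle N,\vv'\rangle$.

\subsection{Correctness of the Reduction}
\begin{proof}[Proof of Theorem~\ref{thm:fhg}]
We check the conditions of Lemma~\ref{lem:transfer} for $\hat u=u'$. For every non-voter $a$ and every partition $\pi$,
\begin{equation}\label{eq:shift}
u'_a(\pi)=\frac{u_a(\pi)+c_a\big(|\pi(a)|-1\big)}{|\pi(a)|}=c_a+\frac{s_a(\pi)}{|\pi(a)|}.
\end{equation}
Since $s_a(\pi_x)=0$, we have $u'_a(\pi_x)=c_a$, and (a) follows.

The main coalition of $\pi_x$ consists of the main team and $g$ row teams, so it has $2gt+m$ members for every $x$. By \eqref{eq:output}, $u'_{p_j}(\pi_x)=\CC_j(x)/(2gt+m)$, which gives (b).

Lemma~\ref{lem:transfer} now gives \PCW-hardness with non-negative valuations. Proposition~\ref{prop:member} gives membership with or without this restriction.
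\end{proof}

\section{Discussion}
One construction proves both completeness theorems. Two features let it serve both models: the non-voters only compare their utility with a fixed baseline, and the voters sit in a coalition of fixed size in every natural partition. Any other class of hedonic games that can realize conditions (a) and (b) of Lemma~\ref{lem:transfer} in polynomial time inherits the hardness.

Gilboa \cite{Gil26} conjectures a similar classification for modified fractional hedonic games, where the sum of values is divided by $|\pi(a)|-1$. Identity~\eqref{eq:shift} depends on dividing by $|\pi(a)|$, so our proof does not settle that case.

\end{document}
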